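\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\fc}{\mathsf{c}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ch}{\operatorname{Ch}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
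\newtheorem{Oss}[theorem]{Observation}
\newtheorem{Def}[theorem]{Definition}

\begin{document}
\title{Gamma Conjecture II for Even-Dimensional Intersections of Two Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gamma conjecture II for smooth intersections of two quadrics of even dimension $n\geq 4$, the last open case among Fano complete intersections. Along the way we compute the one genus zero Gromov--Witten invariant that was missing from the description of their big quantum cohomology, confirming a conjecture of X.~Hu.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When the big quantum cohomology of a Fano manifold $X$ is semisimple, its quantum differential equation has a distinguished basis of solutions, singled out by their asymptotics at the irregular singular point. Dubrovin predicted in \cite{Dub} that this basis comes from a full exceptional collection in $D^b(X)$. The precise form of the prediction is Gamma conjecture II of Galkin--Golyshev--Iritani \cite{GGI}; see also \cite{CDG}. It has been proved for Grassmannians \cite{GGI}, toric Fano manifolds \cite{FZ} and quadrics \cite{HK}. More recently it was established for del Pezzo surfaces \cite{HKLSu} and Milnor hypersurfaces \cite{HKLSo}.

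Among complete intersections one family remains, the intersections of two quadrics of even dimension at least four. Their small quantum cohomology is never semisimple, so the conjecture concerns points that the mirror theorem does not reach. We settle this case:

\begin{theorem}\label{thm:gamma}
Gamma conjecture II holds for every smooth complete intersection of two quadrics $X\subseteq\bP^{n+2}$ of even dimension $n\geq 4$.
\end{theorem}

Semisimplicity forces $h^{p,q}=0$ for $p\neq q$ \cite{HMT}. The complete intersections with this property are linear spaces, quadrics, cubic surfaces and even-dimensional intersections of two quadrics \cite{Rap}. Together with \cite{GGI,HK,HKLSu}, Theorem \ref{thm:gamma} therefore gives:

\begin{Cor}
Gamma conjecture II holds for every smooth Fano complete intersection in projective space whose big quantum cohomology is generically semisimple.
\end{Cor}

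The proof needs one enumerative input. The primitive cohomology of $X$ has an orthogonal basis $\ve_1,\dots,\ve_{n+3}$, indexed by the singular members of the pencil of quadrics. It is canonical up to monodromy and a global sign, and we fix the sign by asking that $\frac14h^{n/2}+\frac12\sum\ve_j$ be the class of a linear subspace of $X$. In \cite{Hu}, X.~Hu reconstructs all genus zero Gromov--Witten invariants of $X$ from a single number, the \textbf{special correlator} $\langle\ve_1,\dots,\ve_{n+3}\rangle$. He computes it for $n=4$ and conjectures the following value in general.

\begin{theorem}\label{thm:special}
For every even $n\geq4$ we have
$$\langle\ve_1,\dots,\ve_{n+3}\rangle_{0,\,n+3,\,n/2}=\frac{(-1)^{n/2}}{2}.$$
\end{theorem}

To pass from Theorem \ref{thm:special} to Theorem \ref{thm:gamma}, we deform the small quantum product in the direction $\sum\ve_j$. This direction is convenient for two reasons:\\
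$\bullet$ It is fixed by the symmetric group, which reduces the degenerate part of the quantum connection from rank $n+5$ to rank $3$.\\
$\bullet$ The special correlator determines the leading terms of this rank $3$ system (Proposition \ref{prop:normal}), and these suffice to solve its connection problem exactly (Theorem \ref{thm:flag}).

In Section \ref{sec:context} we review earlier work and state the conjecture. Theorem \ref{thm:special} is proved in Section \ref{sec:special}. Section \ref{sec:origin} describes the flat sections of the small quantum connection. The rank $3$ system is derived in Section \ref{sec:normal} and analyzed in Section \ref{sec:growth}. In Section \ref{sec:derived} we construct the exceptional collection and prove Theorem \ref{thm:gamma}. The appendix contains a perturbation lemma for linear differential equations.

\textbf{Conventions:} We work over $\bC$ and set the Novikov variable equal to $1$. Throughout,
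$$n=2k\geq4,\qquad m=n+3,\qquad r=2-\frac m2=-\frac{n-1}{2},$$
and $\nu\in\{0,1\}$ is the parity of $k$. We write $\ii=\sqrt{-1}$, and $\gamma$ for Euler's constant.

\section{Context and Background}\label{sec:context}

The linear subspaces and the middle cohomology of $X$ are described in Reid's thesis \cite{Reid}. Following Bondal--Orlov \cite{BO}, Kuznetsov \cite[Corollary 5.7]{Kuz} proved that
\begin{equation}\label{eq:kuz}
D^b(X)=\langle D^b(\cC),\cO,\dots,\cO(n-2)\rangle,
\end{equation}
where $\cC$ is the projective line with $m$ orbifold points of order two.

On the quantum side, the small ring was computed by Beauville \cite{Bea}. Sanda--Shamoto \cite{SS} matched the Stokes structure of the small quantum connection with (\ref{eq:kuz}), treating $D^b(\cC)$ as a single block. Hu \cite{Hu} proved that the big quantum product converges near the origin and is generically semisimple. Approaches to the special correlator by degeneration are discussed in \cite{ABPZ} and \cite{Gub}.

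\textbf{Notation.} Let $V=\bC^m$ with basis $e_1,\dots,e_m$. By \cite[Proposition 2.1]{Reid}, we may assume that $X$ is the base locus of the pencil $P$ spanned by the forms
$$q_a=\sum_{j=1}^m\frac{(a_j-a)\,x_j^2}{\Delta'(a_j)},\qquad \Delta(s)=\prod_{j=1}^m(s-a_j),$$
where the $a_j$ are distinct. The singular members are $q_j:=q_{a_j}$, with vertex $e_j\notin X$. Since $\sum_j\phi(a_j)/\Delta'(a_j)=0$ whenever $\deg\phi\leq m-2$, the subspace
$$\Pi=\{(\phi(a_1),\dots,\phi(a_m)):\phi\in\bC[s],\ \deg\phi\leq k\}$$
defines a $k$-plane in $X$. We write $h$ for the hyperplane class and $H=H^*(X,\bC)=H_\amb\oplus H_\prim$. The summands have dimensions $n+1$ and $m$.

The maximal isotropic subspaces $W$ of $q_j$ form two rulings. We call the ruling of $\Pi+\bC e_j$ \emph{positive}. The classes of the quadrics $\bP(W)\cap X$ from the two rulings add up to $h^k$, so we can define $\ve_j\in H_\prim$ by
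$$[\bP(W)\cap X]=\tfrac12h^k\pm\ve_j,$$
where the sign is that of the ruling.

\textbf{Symmetries.} Let $\sigma_j$ be the automorphism $x_j\mapsto-x_j$ of $X$.

\begin{Oss}\label{obs:coh}
The classes $\ve_j$ form a basis of $H_\prim$, with $(\ve_i,\ve_j)=(-1)^k\delta_{ij}$ and $[\Pi]=\frac14h^k+\frac12\sum\ve_j$. Every even sign change of the $\ve_j$ is induced by an automorphism of $X$, and every permutation is induced by monodromy.
\end{Oss}

Indeed, $\sigma_j$ preserves the rulings of $q_j$ and exchanges those of every other $q_i$. So it fixes $\ve_j$ and negates the other $\ve_i$, which gives the sign changes and the orthogonality. Two subspaces $W,W'$ meeting only in $\bC e_j$ give disjoint quadrics in $X$, and they lie in the same ruling exactly when $k+1$ is even. Hence $1+(-1)^{k+1}(\ve_j,\ve_j)=0$. The formula for $[\Pi]$ follows from $\bP(\Pi+\bC e_j)\cap X=\Pi\cup\sigma_j\Pi$. Finally, the pair $(X,\Pi)$ varies in a family over the space of unordered configurations $\{a_j\}$.

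\textbf{The quantum connection.} Let $B\subseteq H$ be a small ball around $0$, stable under these symmetries, on which the quantum product $\star_\tau$ converges. Let $U$ be quantum multiplication by the Euler field, and let $\mu$ act on $H^{2p}$ by $p-k$. A \emph{flat section} is a solution $y(\tau,z)$ of
$$z\partial_\alpha y=-\alpha\star_\tau y\quad(\alpha\in H),\qquad z^2\partial_zy=(U-z\mu)y .$$
The pairing $[y,y')=(y(\tau,e^{-\pi\ii}z),y'(\tau,z))$ of two flat sections is constant. Following Iritani \cite{Iri}, a class $E\in K(X)$ defines the flat section
$$Z(E)=(2\pi)^{-k}L(\tau,z)z^{-\mu}z^{c_1(X)}\big(\widehat\Gamma_X\Ch(E)\big).$$
Here $L$ is Givental's fundamental solution, $\widehat\Gamma_X=\Gamma(1+h)^m/\Gamma(1+2h)^2$, and $\Ch=\sum(2\pi\ii)^p\operatorname{ch}_p$. One has $[Z(E),Z(E'))=\chi(E,E')$.

\textbf{Stokes bases.} We recall the following from \cite[\S\S2.5, 2.6, 4.3]{GGI}. Let $\tau$ be a semisimple point, with normalized idempotents $\Psi_i$ and $U\Psi_i=u_i\Psi_i$. Let $\vartheta$ be an angle such that $u\mapsto\re(e^{-\ii\vartheta}u)$ separates the distinct eigenvalues. There is a unique basis of flat sections, the \emph{Stokes basis}, such that $e^{u_i/z}y_i\to\Psi_i$ as $z\to0$ in a sector slightly larger than $\vartheta-\pi\leq\arg z\leq\vartheta$. When ordered by decreasing $\re(e^{-\ii\vartheta}u_i)$, it satisfies
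\begin{equation}\label{eq:semi}
[y_i,y_i)=1,\qquad [y_i,y_j)=0\quad\text{for } i>j.
\end{equation}
As $(\tau,\vartheta)$ varies, it changes by mutations, permutations and signs.

\emph{Gamma conjecture II} asserts that $y_i=Z(E_i)$ for a full exceptional collection $(E_i)$. Since exceptional collections can be mutated, it suffices to check this for one pair $(\tau,\vartheta)$ \cite[\S4.6]{GGI}.

\textbf{Growth.} For any $\tau\in B$, let $F^\lambda_\vartheta(\tau)$ be the space of flat sections such that $y(\tau,z)=O(e^{-\lambda/|z|})$ as $z\to0$ along $\arg z=\vartheta$.

\begin{Oss}\label{obs:filt}
Suppose that no eigenvalue $u$ of $U$ has $\re(e^{-\ii\vartheta}u)=\lambda$. Then $\dim F^\lambda_\vartheta(\tau)$ is the number of eigenvalues, with multiplicity, such that $\re(e^{-\ii\vartheta}u)>\lambda$. Moreover $F^\lambda_\vartheta(\tau)$ is locally constant in $(\tau,\lambda)$.
\end{Oss}

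The first statement follows from Lemma \ref{lem:dich}. It implies the second, because moving from $\tau$ to $\tau'$ changes the size of a flat section by a factor $\exp O(|\tau-\tau'|/|z|)$.

\section{The Special Correlator}\label{sec:special}

In this section we prove Theorem \ref{thm:special}. By deformation invariance we may take the $a_j$ general. Choose a maximal isotropic subspace $W_j$ for each $q_j$, let $Y_j=\bP(W_j)\cap X$, and let $\mathfrak n$ be the number of $W_j$ in the negative ruling. Invariance under even sign changes gives
\begin{equation}\label{eq:two}
\langle Y_1,\dots,Y_m\rangle_{0,m,k}=2^{-m}\langle h^k,\dots,h^k\rangle_{0,m,k}+(-1)^{\mathfrak n}\langle\ve_1,\dots,\ve_m\rangle_{0,m,k}.
\end{equation}
So we only need to know how the left side depends on the parity of $\mathfrak n$. There are three steps:

(A) We bound a family of auxiliary rational curves.

(B) We show that the number of these curves is $0$ or $1$, according to that parity.

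(C) We show that the left side of (\ref{eq:two}) is a Chern number, corrected by this count.

\noindent Let $W_j'$ be a second maximal isotropic subspace for $q_j$, with $W_j\cap W_j'=\bC e_j$. We can assume that the $W_j'$ are general in their rulings.

\medskip
\noindent(A) The auxiliary curves are the following.

\begin{Def}
A \emph{special curve} is a genus zero stable map $(f,g):(C,(s_j)_{j\in I})\to\bP(V)\times\bP(P)$ of bidegree $(d,b)$, where $I\subseteq\{1,\dots,m\}$, such that
$$d\leq k,\qquad |I|\geq2d+2+b,\qquad g(s_j)=q_j,\qquad f(s_j)\in\bP(W_j'),$$
and $f(c)$ lies on the quadric $g(c)$ for every $c\in C$.
\end{Def}

\begin{Lemma}\label{lem:special}
There are finitely many special curves. For each of them $C$ is smooth, $d=k$, $b=1$ and $|I|=m$.
\end{Lemma}

\begin{proof}
Since $|I|\geq2$, we have $b\geq1$. Call a subcurve a \emph{vertical tail} if it is cut off by one node and $g$ is constant on it. It carries at most one marking, so by stability $f$ has positive degree on it. Removing it and stabilizing gives a special curve with smaller $d$. It therefore suffices to treat curves without vertical tails.

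Fix $(C,s_j,g)$ and $L=f^*\cO(1)$. Then $f$ is given by a vector $x\in H^0(L)\otimes V$ with $g(x,x)=0$. Choose $V_3\subseteq V$ general of dimension $3$. The pencil cuts out on $\bP(V_3)$ a pencil of conics with four distinct base points, and $g$ is \'etale over the three singular conics.

\underline{Claim:} the solutions $x\in H^0(L)\otimes V_3$ form a cone of dimension at most $d+1$.

Given $x\neq0$, cut $C$ at the nodes where $x$ vanishes, and discard the components where $x\equiv0$. Let $C'$ be one of the resulting connected pieces. Say it has degree $d'$ and meets the rest of $C$ in $v$ points. On $C'$, the vector $x$ is the product of a divisor containing these $v$ points and a nowhere vanishing solution $x'$, of some degree $d''$. The divisor depends on $d'-d''-v$ parameters.

The covector $g(x',\cdot)\in V_3^*$ vanishes nowhere. Otherwise $x'$ would pass through the vertex of a singular conic at a point where $g$ is \'etale, and differentiating $g(x',x')=0$ would make this vertex a base point. So two general components of $g(x',\cdot)$ have no common zero. By their Koszul complex, the map $y\mapsto g(x',y)$ has rank at least $2(d''+1)-h^0$, where $h^0=h^0(C',g^*\cO(-1))$. Thus $x'$ depends on at most $d''+1+h^0$ parameters, and the piece contributes at most $d'+1-v+h^0$.

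Here $h^0=0$, unless $g$ is constant on $C'$, in which case $h^0=1$ and $v\geq2$. So $C'$ contributes at most $d+1$ if $C'=C$, and at most $d'$ otherwise. The claim follows.

Now let $J$ be the set of $j\in I$ with $f(s_j)=e_j$. The $e_j$ are independent, so these markings impose independent conditions on $H^0(L)$. Hence the vectors $x$ with $x(s_j)\in\bC e_j$ for $j\in J$ form a space of dimension $m(d+1)-(m-1)|J|$. This space contains $H^0(L(-\sum_Js_j))\otimes V_3$, which has dimension $3(d+1-|J|)$. Intersecting with this subspace and using the claim, we see that the cone of solutions has dimension at most
$$(m-2)(d+1)-(m-4)|J|.$$

Since the $a_j$ are general, the stack of prestable maps $(C,s_j,g)$ with $\delta$ nodes and $g(s_j)=q_j$ has dimension at most $2b-2-\delta$. For $j\in I\smallsetminus J$, containing $f(s_j)$ is a condition of codimension $k$ on $W_j'$. So for general $W_j'$, the special curves of the given type form a family of dimension at most
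$$(2b-2-\delta)+(2k+1)(d+1)-1-(2k-1)|J|-k(|I|-|J|).$$
As $|I|\geq2d+2+b$, this is at most $d-2-(k-2)b-\delta\leq d-k-\delta$. Therefore $d=k$, $\delta=0$, and the family is finite. Finally, $m\geq|I|\geq2k+2+b$ gives $b=1$ and $|I|=m$.
\end{proof}

\noindent(B) Consider the vector space
$$\cK=\{x\in V\otimes\bC[s]_{\leq k}:\ x(a_j)\in W_j'\text{ for all }j\}.$$

\begin{Lemma}\label{lem:parity}
The special curves are the points of $\bP(\cK)$. The dimension of $\cK$ is $0$ if $\mathfrak n$ is even, and $1$ if $\mathfrak n$ is odd.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:special}, a special curve gives a point of $\bP(\cK)$. Conversely, let $0\neq x\in\cK$. The polynomial $q_s(x(s))$ has degree at most $2k+1$ and $m$ roots, so it vanishes. After removing the base points of $x$, we get a map of degree $d\leq k$ that meets the conditions at $m-(k-d)\geq2d+3$ or more indices. This is a special curve, so $d=k$. In particular $\dim\cK\leq1$.

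For the parity we argue as Mumford does for theta characteristics \cite{Mum}. Evaluation at the $a_j$ embeds $V\otimes\bC[s]_{\leq k}$ in $\bigoplus_jV/\bC e_j$. The image has half the dimension, and it is isotropic for $\bigoplus_jq_j/\Delta'(a_j)$ because $2k+1=m-2$. So $\cK$ is the intersection of two maximal isotropic subspaces, and the parity of its dimension changes exactly when one $W_j'$ changes ruling.

We compute it for $W_j'=\Pi+\bC e_j$. The subspace $\Pi$ is cut out by the forms $\xi_l=\sum_ja_j^lx_j/\Delta'(a_j)$ with $0\leq l\leq k+1$. For $x\in\cK$, the polynomial $\xi_{l+1}(x(s))-s\,\xi_l(x(s))$ vanishes at every $a_j$, hence identically. So $\xi_l(x)=s^l\xi_0(x)$, and $l=k+1$ forces $\xi_0(x)=0$. Thus $\cK=\Pi\otimes\bC[s]_{\leq k}$ has dimension $(k+1)^2$.

The number of negative $W_j'$ is congruent to $\mathfrak n+m(k+1)$ modulo $2$. As $m$ is odd, we conclude that $\dim\cK\equiv\mathfrak n$.
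\end{proof}

\noindent(C) The section $p$ in the next proof is a $p$-field in the sense of \cite{Wit,CL}.

\begin{proof}[Proof of Theorem \ref{thm:special}]
The stack $\mathcal M=\overline{\mathcal M}_{0,m}(\bP(V),k)$ is smooth and proper of dimension $D=mk+2m-4$. Let $L=f^*\cO(1)$ and $L_j=L|_{s_j}$. Write $q_j=\sum_{l=0}^k\lambda_{jl}\lambda'_{jl}$, where the linear forms $\lambda_{jl}$ cut out $W_j$ and the $\lambda'_{jl}$ cut out $W_j'$. On $\mathcal M$ consider the vector bundles
$$\mathcal N=\bigoplus_jL_j^{\oplus(k+1)},\qquad\mathcal E=\operatorname{Hom}(P,H^0(C,L^2)),\qquad\mathcal R=\bigoplus_jL_j^2 .$$
The virtual bundle $\mathcal N+\mathcal E-\mathcal R$ has rank $D$. The bundle $\mathcal N\oplus\mathcal E$ has the section $\sigma=\big((\lambda_{jl}(f(s_j))),\ q\mapsto q(f)\big)$. It lies in the kernel of
$$\psi:\mathcal N\oplus\mathcal E\to\mathcal R,\qquad\psi(\mathbf n,\mathbf e)_j=\sum_l\lambda'_{jl}(f(s_j))\,\mathbf n_{jl}-\mathbf e(q_j)(s_j).$$

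\underline{The zeros of $\sigma$.} These are the stable maps to $X$ with $f(s_j)\in Y_j$. Since $Y_j$ misses $\bP(W_j')$, the map $\psi|_{\mathcal N}$ is surjective near them. There $\ker\psi$ is an extension of $\mathcal E$ by $\bigoplus\operatorname{ev}_j^*N_j$, where $N_j=\ker(\lambda'_j:\cO(1)^{k+1}\to\cO(2))$. The $\mathcal E$-component of $\sigma$ cuts out the virtual class of $\overline{\mathcal M}_{0,m}(X,k)$ \cite{KKP}. On $X$, the forms $\lambda_{jl}$ give a regular section of $N_j$ with zero scheme $Y_j$. Hence the localized Euler class of $(\ker\psi,\sigma)$ has degree $\langle Y_1,\dots,Y_m\rangle_{0,m,k}$.

\underline{The cokernel of $\psi$.} Let $0\neq\rho\in\mathcal R^*$. By Serre duality, $\rho\circ\psi=0$ means the following two things. First, $f(s_j)\in\bP(W_j')$ whenever $\rho_j\neq0$. Second, there is a section
$$p\in H^0\big(C,\omega_C(\textstyle\sum s_j)\otimes L^{-2}\big)\otimes P$$
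with residues $\rho_jq_j$.

Start at a marking with $\rho_j\neq0$, and let $C'$ be the subcurve that can be reached by crossing only nodes where $p\neq0$. Let $I$ index the markings on $C'$ with $\rho_j\neq0$, and let $d=\deg L|_{C'}$. On $C'$, the section $p$ takes values in $\omega_{C'}(\sum_Is_j)\otimes L^{-2}$. It therefore defines a map $g:C'\to\bP(P)$ of degree $b\leq|I|-2-2d$, with $g(s_j)=q_j$. The differential $p(f,f)$ on $C'$ has no residue at the markings, so it is zero.

After stabilization, $C'$ is thus a special curve. By Lemma \ref{lem:special} it carries the whole degree and all markings. So $C'=C$, and $C$ is smooth. Near such a point, the equations $\rho\circ\psi=0$ say that $p$ identifies $(C,s_j)$ with $(\bP(P),q_j)$, and that $f$ satisfies the linear equations defining $\cK$. By Lemma \ref{lem:parity}, $\operatorname{coker}\psi$ is zero if $\mathfrak n$ is even. If $\mathfrak n$ is odd, it is the structure sheaf of one reduced point without automorphisms.

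\underline{The count.} Let $c=\int_{\mathcal M}c_D(\mathcal N+\mathcal E-\mathcal R)$, which does not depend on the $W_j$. If $\mathfrak n$ is even, then $\ker\psi$ is a vector bundle and $\langle Y_1,\dots,Y_m\rangle=c$. If $\mathfrak n$ is odd, blow up the point above, and let $\Sigma$ be the exceptional divisor. The pullback of $\psi$ has a locally free kernel, of class $\mathcal N+\mathcal E-\mathcal R+\cO_\Sigma$. Therefore
$$\langle Y_1,\dots,Y_m\rangle=c+\Sigma^D=c+(-1)^{D-1}=c-(-1)^k.$$
Subtracting the two values and using (\ref{eq:two}) gives the theorem.
\end{proof}

\section{Flat Sections at the Origin}\label{sec:origin}

In this section $\tau=0$. Write $\mathbf h^j$ for the quantum powers of $h$. By \cite{Bea} we have $\mathbf h^{n+1}=16\mathbf h^2$, and for primitive $\alpha,\beta$,
$$h\star\alpha=0,\qquad\alpha\star\beta=(\alpha,\beta)\,\mathbf p,\qquad\text{where }\mathbf p=\tfrac14(\mathbf h^n-16h).$$
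So $U=(n-1)h\,\star$ has the $n-1$ simple eigenvalues
$$u^{(j)}=(n-1)\,16^{1/(n-1)}e^{-2\pi\ii j/(n-1)},$$
and the eigenvalue $0$ with multiplicity $m+2$. Since $n-1$ is odd, $|\re u^{(j)}|>1$. The ambient part of the generalized kernel is spanned by $\mathbf p$ and the idempotent $\mathbf e=1-\mathbf h^{n-1}/16$, and
\begin{equation}\label{eq:ep}
U\mathbf e=\tfrac r2\,\mathbf p,\qquad U\mathbf p=0,\qquad(\mathbf e,1)=0,\qquad(\mathbf p,1)=(\mathbf p,\mathbf e)=1.
\end{equation}
We put
$$\ve=\ii^{-\nu}m^{-1/2}\sum_j\ve_j,\qquad H'=H^{S_m}=H_\amb\oplus\bC\ve ,$$
so that $(\ve,\ve)=1$.

\subsection{Line bundles.} The primitive part of a flat section is constant in $z$. Its ambient part is obtained from the function $(y,1)$ by applying operators in $\bC[z,z^2\partial_z]$, because $h$ generates $H_\amb$. We compute this function by Mellin--Barnes integrals; compare \cite{HR} and \cite{SS}.

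Let $\varphi(s)=\Gamma(s)^m/\Gamma(2s)^2$. Suppose that the ambient part of $\Ch(E)$ is $f(h)$, where $f$ is meromorphic, $1$-periodic and regular at $0$. Givental's formula \cite{Giv}
$$L(0,z)^{-1}1=\sum_{d\geq0}\frac{\prod_{l=1}^{2d}(2h+lz)^2}{\prod_{l=1}^d(h+lz)^m},$$
together with $\int_X\phi(h)=\Res_{h=0}4h^{2-m}\phi(h)$, gives
\begin{equation}\label{eq:MB}
(Z(E),1)=(2\pi z)^{-k}\sum_{d\geq0}\Res_{s=-d}\varphi(s)\,z^{(n-1)s}f(s).
\end{equation}

For $E=\cO(j)$ we have $f=e^{2\pi\ii js}$. The sum is then a multiple of the Meijer function $G^{n+1,0}_{2,n+1}$ at $16z^{1-n}e^{-2\pi\ii j}$. By its classical asymptotics \cite[\S5.7]{Luke}, for some $N$,
\begin{equation}\label{eq:line}
Z(\cO(j))=O\big(z^{-N}e^{-u^{(j)}/z}\big)\quad\text{on every ray with }\Big|\arg z+\frac{2\pi j}{n-1}\Big|<\frac\pi2 .
\end{equation}

Let $I_+=\{j:|j|<\frac{n-1}4\}$ and $I_-=\{j:\frac{n-1}4<j<\frac{3(n-1)}4\}$. Their union consists of $n-1$ consecutive integers. Let $\cB_\pm$ be generated by the $\cO(j)$ with $j\in I_\pm$. Twisting and mutating (\ref{eq:kuz}), we get
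$$D^b(X)=\langle\cB_+,\cA,\cB_-\rangle,\qquad\cA\cong D^b(\cC).$$
Let $K_\cA$ be the complex span of $Z(\cA)$. By (\ref{eq:line}) and Observation \ref{obs:filt}, the space $F^1_0$ is spanned by $Z(\cB_+)$, and $F^1_{-\pi}$ by $Z(\cB_-)$. A constant pairing that decays is zero, so $[F^1_{-\pi},F^{-1}_0)=[F^{-1}_{-\pi},F^1_0)=0$. Counting dimensions, we obtain
\begin{equation}\label{eq:KA}
K_\cA=F^{-1}_0\cap F^{-1}_{-\pi}\cong F^{-1}_0/F^1_0 .
\end{equation}

\begin{Def}
Let $\cS$ be the $S_m$-invariant part of $F_0^{-1}/F_0^1$, with the pairing induced from $K_\cA$. It has dimension $3$.
\end{Def}

\subsection{Coordinates on $\cS$.} Suppose that $f$ has at most double poles at the half-integers and no other poles. The poles at the negative half-integers are cancelled by zeros of $\varphi$. On vertical lines, $\varphi$ decays like $e^{-(n-1)\pi|s|/2}$ up to a power of $|s|$. Whenever the integrand of (\ref{eq:MB}) decays exponentially on these lines, the sum equals $\frac1{2\pi\ii}\int_{\re s=1/4}$. Moving the contour to the right then gives the asymptotic expansion
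\begin{equation}\label{eq:MB2}
(Z(E),1)\sim-(2\pi z)^{-k}\sum_{d\geq0}\Res_{s=d+1/2}\varphi(s)\,z^{(n-1)s}f(s)\qquad(z\to0).
\end{equation}

\begin{Lemma}\label{lem:coord}
There are series $g_1,g_3\in H_\amb[[z]]$ and linear coordinates $(v_1,v_2,v_3)$ on $\cS$ with the following properties, where $g_2=\ve$.

1) As $z\to0^+$, every representative of $v\in\cS$ is asymptotic to
$$v_1z^{1/2}g_1+v_2\,g_2+(v_3+rv_1\log z)z^{-1/2}g_3.$$

2) We have $g_1(0)=\sqrt2\,\mathbf e$, $g_3(0)=\mathbf p/\sqrt2$, and $(g_i(-z),g_j(z))=\delta_{i+j,4}$.

3) We have $[v,v')=v_2v_2'+\pi rv_1v_1'+\ii(v_3v_1'-v_1v_3')$.
\end{Lemma}

\begin{proof}
For $l=1,2$ take $f=e^{\pi\ii\beta s}/\cos^l\pi s$, where $\beta$ is the one of $k-1,k$ that is congruent to $l$ modulo $2$. Then (\ref{eq:MB2}) holds on a neighborhood of the sector $-\pi\leq\arg z\leq0$. By (\ref{eq:KA}), these two ambient flat sections and $\ve$ form a basis of $K_\cA^{S_m}$.

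The right side of (\ref{eq:MB2}) depends only on the polar part of $f$ at $1/2$. The coefficient of $\log z$ in it is a multiple of the expansion for $l=1$. We define $v_1,v_3$ by writing it as
\begin{equation}\label{eq:scalar}
(2z)^{-1/2}\big(v_3+rv_1\log z+O(z^{n-1}\log z)\big).
\end{equation}
Applying operators in $\bC[z,z^2\partial_z]$ gives 1).

The differential equation gives $Ug_3(0)=0$ and $Ug_1(0)=rg_3(0)$. From (\ref{eq:scalar}) we get $(g_3(0),1)=1/\sqrt2$ and $(g_1(0),1)=0$. By (\ref{eq:ep}), this determines $g_1(0)$ and $g_3(0)$.

Put $G_{ij}=(g_i(-z),g_j(z))$. The pairing of two expansions as in 1) is constant. Hence $z^{-1}G_{33}$ is constant, and $G_{33}=0$ since it is even. Next $G_{13}$ and $zG_{11}$ are constant, so $G_{13}=1$ and $G_{11}=0$. Evaluating the constant gives 3).
\end{proof}

Let $\mathcal F$ be the restriction to $X$ of the spinor bundle, of rank $2^k$, on a smooth member of the pencil. We twist it to be the cokernel of a linear matrix factorization $\cO(-1)^{2^{k+1}}\to\cO^{2^{k+1}}$. Put
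$$\ell=\ii^{k+\nu}Z\big(\cO_\Pi(\tfrac{k+\nu}2-1)\big),\qquad\delta=Z(\mathcal F).$$
Note that $\ii^{k+\nu}=\pm1$.

\begin{Prop}\label{prop:classes}
The sections $\ell$ and $\delta$ define elements of $\cS$, with coordinates
$$\ell=\frac1{\sqrt{2\pi}}\Big(1,\ \sqrt{\frac{\pi m}2},\ m\log2-r\gamma-\frac{\pi\ii\nu}2\Big),\qquad\delta=\big(0,\,0,\,\ii\sqrt{2\pi}\big).$$
In particular $[\ell,\ell)=[\ell,\delta)=1$ in $\cS$.
\end{Prop}

\begin{proof}
Both sections are $S_m$-invariant. Pushing forward to $\bP^{n+2}$, we find that the ambient part of $\operatorname{ch}\cO_\Pi$ is $(1-e^{-h})^{k+2}/(1-e^{-2h})^2$, and that $\operatorname{ch}\mathcal F=2^{k+1}/(1+e^{-h})$. So the functions $f$ for the two sheaves are
$$\frac{e^{\pi\ii\nu s}(2\ii\sin\pi s)^k}{4\cos^2\pi s}\qquad\text{and}\qquad\frac{2^ke^{\pi\ii s}}{\cos\pi s}.$$
Both are $O(e^{(k-1)\pi|s|})$ on vertical lines, so (\ref{eq:MB2}) holds near the positive real axis. We have $\varphi(\frac12)=\pi^{m/2}$ and $(\log\varphi)'(\frac12)=2r\gamma-2m\log2$. The residues at $s=\frac12$ give
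$$(\ell,1)\sim\frac{r\log z-r\gamma+m\log2-\pi\ii\nu/2}{2\sqrt{\pi z}},\qquad(\delta,1)\sim\ii\sqrt{\frac\pi z}.$$
Now compare with (\ref{eq:scalar}). By Observation \ref{obs:coh}, the primitive part of $\ell$ is $\frac12\ii^{2k+\nu}\sum\ve_j=\frac{\sqrt m}2\ve$. The last assertion follows from Lemma \ref{lem:coord}, as $\frac m4+\frac r2=1$.
\end{proof}

\section{The Normal Form}\label{sec:normal}

We now restrict to the line $\tau=t\ve$ and to flat sections with values in $H'$. Writing $T=\ve\,\star_\tau$, they satisfy
\begin{equation}\label{eq:system}
z\partial_ty=-T(t)y,\qquad z^2\partial_zy=(U(t)-z\mu)y .
\end{equation}
The goal of this section is to describe the formal part of (\ref{eq:system}) that belongs to the eigenvalue $0$ of $U(0)$.

Write $H'=H_+\oplus H_0\oplus H_-$ according to the sign of the real part of the eigenvalues of $U(0)$. By the formal splitting theorem \cite[\S11]{Was}, a gauge transformation over $\bC[[t,z]]$ makes the second equation block diagonal. By flatness, the first one becomes block diagonal too. At $t=0$, the block $H_0$ has the frame $(g_1,g_2,g_3)$ of Lemma \ref{lem:coord}. We extend this frame in the standard way; compare \cite{HM}.

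\begin{Lemma}\label{lem:frame}
The frame extends uniquely to a frame $\mathbf g(t,z)$ of the block in which (\ref{eq:system}) reads
$$z\partial_tw=-T_0(t)w,\qquad z^2\partial_zw=(U_0(t)-z\mu_0)w,\qquad\mu_0=\diag(-\tfrac12,0,\tfrac12).$$
There are series $\alpha,x,\fa,\fb,\fc\in t\,\bC[[t]]$ and $\fs\in\bC[[t]]$, with $x=t/\sqrt2+O(t^2)$, such that
$$U_0=\alpha+\begin{pmatrix}0&\fb&\fc\\x&\fa&\fb\\r&x&0\end{pmatrix},\qquad T_0\,dt=d\alpha+\begin{pmatrix}0&\frac23\fb'&\frac12\fc'\\2&\fa'&\frac23\fb'\\\fs&2&0\end{pmatrix}dx ,$$
where primes denote $d/dx$. These series satisfy
\begin{equation}\label{eq:ode}
\begin{gathered}
x\fa'-2\fa+\tfrac23r\fb'=\fs\fb,\qquad\tfrac23x\fb'-2\fb+\tfrac12r\fc'=\fs\fc,\\
\tfrac23\fa\fb'-\fa'\fb+\tfrac12x\fc'-2\fc=0.
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
We solve
\begin{equation}\label{eq:frame}
z\partial_t\mathbf g+T\mathbf g=\mathbf gT_0
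\end{equation}
inside the block, order by order in $t$. The coefficient of $t^l$ in (\ref{eq:frame}), taken at $z=0$, determines the coefficient of $t^l$ in $T_0$. Dividing by $z$ then determines the coefficient of $t^{l+1}$ in $\mathbf g$.

Let $\sum A_l(t)z^l$ be the matrix of the second equation in this frame. Flatness says that
$$[A_0,T_0]=0,\qquad\partial_tA_0=T_0+[A_1,T_0],\qquad\partial_tA_l=[A_{l+1},T_0]\quad(l\geq1).$$
By Lemma \ref{lem:coord}, at $t=0$ the matrix is $rE_{31}-z\mu_0$, where $E_{ij}$ denotes an elementary matrix. By induction on the order in $t$, we get $A_l=0$ for $l\geq2$ and $A_1=-\mu_0$. So $\partial_tU_0=T_0-[\mu_0,T_0]$.

The Gram matrix $G=(\mathbf g(t,-z),\mathbf g(t,z))$ satisfies $z\partial_tG=GT_0-T_0^{\top}G$. The same induction shows that $G$ is constant. So $T_0$, and hence $U_0$, is symmetric about the antidiagonal. This gives the shape of both matrices.

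Since $\ve\star_0g_1(0)=\sqrt2\,\ve$, we have $dx/dt=1/\sqrt2$ at $t=0$. Finally, the equations (\ref{eq:ode}) are the entries $(2,1)$, $(1,1)$ and $(1,2)$ of $[T_0,U_0]=0$.
\end{proof}

The next proposition is the only place where Theorem \ref{thm:special} is used.

\begin{Prop}\label{prop:normal}
We have
$$\fa=-\frac2mx^2+O(x^{m-2}),\qquad\fb=O(x^{m-1}),\qquad\fc=\fc_mx^m+O(x^{m+1}),$$
where $\fc_m=2\,\ii^\nu(2/m)^{m/2}$.
\end{Prop}

\begin{proof}
\underline{Parity.} Consider a correlator with insertions from $H_\amb$ and an odd number of insertions $\ve$. By invariance under even sign changes, it vanishes unless that number is at least $m$. By Theorem \ref{thm:special},
$$\langle\ve,\dots,\ve\rangle_{0,m,k}=m!\,\kappa,\qquad\kappa=\tfrac12(-1)^k\,\ii^{-\nu m}m^{-m/2}=\tfrac12\,\ii^\nu m^{-m/2}.$$
Let $\iota$ fix $H_\amb$ and negate $\ve$. Then $T(t)$ and $-\iota T(-t)\iota$ first differ in order $t^{m-3}$, and in that order only in the $(\ve,\ve)$ entry. The recursion (\ref{eq:frame}) carries this over to the block. With $\iota_0=\diag(1,-1,1)$, we get
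$$T_0(t)+\iota_0T_0(-t)\iota_0=2m(m-1)(m-2)\kappa\,t^{m-3}E_{22}+O(t^{m-2}).$$
In particular $x(t)$ is odd modulo $t^{m-1}$. As series in $x$, the even part of $\fs$ is therefore $O(x^{m-2})$, and the odd part of $\fa$ begins with $\fa_{m-2}x^{m-2}$, where
\begin{equation}\label{eq:am}
\fa_{m-2}=m(m-1)\,2^{m/2-1}\kappa\neq0.
\end{equation}

\underline{Resonance.} Suppose that $\fa=\fa_2x^2+\fa_jx^j+O(x^{j+1})$ with $j\geq3$. The first two equations in (\ref{eq:ode}) give $\fb=O(x^{j+1})$ and $\fc=O(x^{j+2})$. The lowest terms of the three equations then read
\begin{equation}\label{eq:lin}
\begin{gathered}
3(j-2)\fa_j+2r(j+1)\fb_{j+1}=0,\qquad4(j-2)\fb_{j+1}+3r(j+2)\fc_{j+2}=0,\\
4\fa_2\fb_{j+1}+3\fc_{j+2}=0 .
\end{gathered}
\end{equation}
If $\fa_j\neq0$, they force
\begin{equation}\label{eq:res}
\fa_2=\frac{j-2}{r(j+2)}.
\end{equation}
In any case, taking $j=3$ shows that $\fb=O(x^4)$ and $\fc=O(x^5)$.

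Now take the odd parts of the first and third equations in (\ref{eq:ode}), and the even part of the second. By the bounds above, the even part of $\fb$ is $O(x^{m-1})$ and the odd part of $\fc$ is $O(x^m)$, and the lowest terms satisfy (\ref{eq:lin}) with $j=m-2$. By (\ref{eq:am}) and (\ref{eq:res}), we get $\fa_2=-2/m$.

The right side of (\ref{eq:res}) is injective in $j$, so $\fa_j=0$ for $3\leq j<m-2$. Finally, (\ref{eq:lin}) gives $\fc_m=8\fa_{m-2}/(m(m-1))=4\cdot2^{m/2}\kappa$.
\end{proof}

\section{The Growth Filtration}\label{sec:growth}

Truncate all the formal series of Section \ref{sec:normal} at a high order. Then $x$ is a holomorphic coordinate on the $t$-line, and from now on $x$ is small and positive. Put $\eta=x^{m-4}$. By Proposition \ref{prop:normal}, conjugating $x^{-2}(U_0-\alpha)$ by $\diag(x^{-1},1,x)$ gives
\begin{equation}\label{eq:Uhat}
M+\eta\,\fc_m(1+O(x))E_{13}+O(\eta),\qquad M=\begin{pmatrix}0&0&0\\1&-2/m&0\\r&1&0\end{pmatrix},
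\end{equation}
where the last error term occupies only the entries $(1,2)$, $(2,2)$ and $(2,3)$. From the characteristic polynomial and $r+\frac m2=2$, the three small eigenvalues of $U$ on $H'$ are
\begin{equation}\label{eq:eig}
u_\pm=\alpha\pm\sqrt{2\fc_m}\,x^{m/2}(1+o(1)),\qquad u_0=\alpha-\tfrac2mx^2(1+o(1)).
\end{equation}
Here $\arg\sqrt{2\fc_m}=\nu\pi/4$, so $\re u_+>\re u_->\re u_0$.

Let $\cS_1\subseteq\cS_2\subseteq\cS$ be the images of the $S_m$-invariant parts of $F_0^\lambda(t\ve)$, for $\lambda=\re\alpha$ and $\lambda=\re\alpha-x^2/m$ respectively. By Observation \ref{obs:filt}, applied to the system on $H'$, they have dimensions $1$ and $2$ and do not depend on $x$. So we can compute them by letting $x\to0$.

\begin{theorem}\label{thm:flag}
We have $\cS_1=\bC\ell$ and $\cS_2=\bC\ell+\bC\delta$.
\end{theorem}

The proof uses the functions
$$G(\theta)=2e^{2\theta^2/m}\int_\theta^\infty e^{-2s^2/m}ds,\qquad R(\zeta)=r\log\zeta-2\int_0^{\zeta^{-1/2}}G(\theta)\,d\theta .$$
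We have $G'=-2+\frac4m\theta G$ and $G(0)=\sqrt{\pi m/2}$. Moreover
$$\phi_0(\zeta):=\zeta^{-1/2}G(\zeta^{-1/2})=\frac m2+O(\zeta),\qquad\zeta R'=r+\phi_0.$$
With $Y=\sqrt{2/m}\,\theta$, we have
$$2\int_0^\theta G=m\int_0^\infty e^{-s^2}\,\frac{1-e^{-2sY}}s\,ds=m\Big(\log2Y+\frac\gamma2\Big)+o(1)\qquad(\theta\to\infty).$$
Therefore
\begin{equation}\label{eq:R}
R(\zeta)=2\log\zeta-\frac m2\log\frac8m-\frac{m\gamma}2+o(1)\qquad(\zeta\to0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
We take $z>0$ throughout. In the truncated gauge, the matrices in (\ref{eq:system}) are block diagonal up to $O(x^{3m}+z^{3m})$. By Lemma \ref{lem:dich}, the subbundles $F_0^1$ and $F_0^{-1}$ are graphs of maps of this size over $H_+$ and $H_+\oplus H_0$. Both equations preserve them. So an element $v\in\cS$ gives a function $w(x,z)\in\bC^3$ that solves the equations of Lemma \ref{lem:frame}, with errors $O(x^{3m}+z^{3m})$ in the matrices. Write
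$$w=e^{-\alpha/z}\big(z^{1/2}f_1,\ f_2,\ z^{-1/2}f_3\big).$$

\textbf{Step 1. Moving away from the origin.} At $x=0$, Lemma \ref{lem:coord} gives $f=(v_1,v_2,v_3+rv_1\log z)+O(z)$. Fix $z$, and let $\theta=x/\sqrt z$ range over a bounded interval. By Proposition \ref{prop:normal}, the first equation becomes
$$\partial_\theta f_1=0,\qquad\partial_\theta f_2=-2f_1+\tfrac4m\theta f_2,\qquad\partial_\theta f_3=-2f_2,$$
with errors $O(\sqrt z)$ in the coefficients. Fix a small $\zeta_0>0$ and put $\theta_0=\zeta_0^{-1/2}$. At $z=\zeta_0x^2$ we obtain, up to errors $O(x\log x)$,
\begin{equation}\label{eq:out1}
f_1=v_1,\qquad f_2-G(\theta_0)f_1=e^{2\theta_0^2/m}(v_2-G(0)v_1),
\end{equation}
and $f_3=O(\log x)$. If $v_2=G(0)v_1$, then, up to the same error,
\begin{equation}\label{eq:out2}
f_3=v_3+v_1\big(R(\zeta_0)-\log\eta\big).
\end{equation}
Here we used $2r\log x=-\log\eta$.

\textbf{Step 2. The scale $z\sim x^2$.} Now fix $x$, and put $z=\zeta x^2$ with $0<\zeta\leq\zeta_0$. The vector $W=(\zeta^{1/2}f_1,f_2,\zeta^{-1/2}f_3)$ satisfies
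$$\zeta^2\partial_\zeta W=(\widehat U-\zeta\mu_0+O(\eta^2))W,$$
where $\widehat U$ is the matrix (\ref{eq:Uhat}). If $v\in\cS_2$, then $W=O(e^{1/(m\zeta)})$.

For the matrix $M-\zeta\mu_0$, the solutions with this bound are those with $W_2=\phi_0W_1$. We apply Lemma \ref{lem:dich} with $\lambda=-1/m$, which is possible if $\zeta_0$ is small enough. It shows that every $v\in\cS_2$ satisfies
\begin{equation}\label{eq:plane}
W_2=(\phi_0+O(\eta))W_1+O(\eta)W_3,
\end{equation}
uniformly in $\zeta$. Take $\zeta=\zeta_0$, compare with (\ref{eq:out1}), and let $x\to0$. We find
$$\cS_2=\{v_2=\sqrt{\pi m/2}\,v_1\}.$$
By Proposition \ref{prop:classes}, this is $\bC\ell+\bC\delta$.

\textbf{Step 3. The scale $z\sim x^{m/2}$.} Eliminate $W_2$ using (\ref{eq:plane}), and put $\zeta=\sqrt\eta\,\xi$. We get
\begin{equation}\label{eq:rank2}
\begin{aligned}
\xi\partial_\xi f_1&=O(\sqrt\eta/\xi)f_1+(\fc_m+O(x))\,\xi^{-2}f_3,\\
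\xi\partial_\xi f_3&=(r+\phi_0+O(\eta))f_1+O(\sqrt\eta/\xi)f_3.
\end{aligned}
\end{equation}
On a fixed interval $0<\xi\leq\Xi$, the matrix of $\xi^2\partial_\xi$ on the vector $(\xi^{1/2}f_1,\xi^{-1/2}f_3)$ converges uniformly, as $x\to0$, to
$$\begin{pmatrix}\xi/2&\fc_m\\2&-\xi/2\end{pmatrix}.$$
The limit is Bessel's equation. Its solutions that are bounded at $\xi=0$ are the multiples of $f_3=K_0(\sqrt{2\fc_m}/\xi)$, $f_1=\frac12\xi\partial_\xi f_3$.

Let $0\neq v\in\cS_1$ and put $\varrho=f_3/f_1$. We use Lemma \ref{lem:dich} near $\xi=0$, and continuous dependence on the coefficients up to $\xi=\Xi$. Since $K_0(y)=-\log(y/2)-\gamma+O(y^2\log y)$, we get
\begin{equation}\label{eq:bessel}
\lim_{x\to0}\varrho|_{\xi=\Xi}=2\log\Xi-\log\frac{\fc_m}2-2\gamma+o(1)\qquad(\Xi\to\infty).
\end{equation}

\textbf{Step 4. Matching.} By (\ref{eq:rank2}), for $\Xi\leq\xi\leq\zeta_0/\sqrt\eta$ we have
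$$\xi\partial_\xi\big(\varrho-R(\zeta)\big)=O(\eta)+O(\sqrt\eta/\xi)\,\varrho+O(\xi^{-2})\,\varrho^2 .$$
Let $K=4+\sup|r+\phi_0|$. As long as $|\varrho|\leq K\log\xi$, the total variation of $\varrho-R$ is $O(\sqrt\eta+\Xi^{-2}\log^2\Xi)$. For $\Xi$ large and $x$ small, this variation is less than $1$, and $|\varrho|\leq3\log\Xi$ at $\xi=\Xi$. So the bound on $\varrho$ persists on the whole interval.

Combine this with (\ref{eq:R}) and (\ref{eq:bessel}), letting first $x\to0$ and then $\Xi\to\infty$. We obtain
$$\varrho|_{\zeta=\zeta_0}=R(\zeta_0)-\log\eta+\beta+o(1),\qquad\beta=\frac m2\log\frac8m-\log\frac{\fc_m}2-r\gamma .$$
Inserting (\ref{eq:out1}) and (\ref{eq:out2}) into $f_3=\varrho f_1$ gives $v_3=\beta v_1$. With the value of $\fc_m$ from Proposition \ref{prop:normal},
$$\beta=m\log2-r\gamma-\frac{\pi\ii\nu}2 .$$
By Proposition \ref{prop:classes}, $v$ is a multiple of $\ell$.
\end{proof}

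\section{Connections with the Derived Category}\label{sec:derived}

In this section we prove Theorem \ref{thm:gamma}. We keep $\tau=t\ve$, with $x>0$ small. We first check that this point is semisimple, and then realize the flag $\cS_1\subseteq\cS_2$ by sheaves on $\cC$.

\begin{Lemma}\label{lem:ss}
The point $\tau$ is semisimple. The eigenvalue $u_0$ of $U$ has multiplicity $m$, and $S_m$ permutes the corresponding idempotents transitively. All other eigenvalues are simple.
\end{Lemma}

\begin{proof}
We have $H=H'\oplus\mathrm{St}$, where $\mathrm{St}$ is the standard representation of $S_m$. The subalgebra $H'$ is semisimple, since $U$ has distinct eigenvalues on it. So the radical of $H$ is $0$ or $\mathrm{St}$. In the second case $(\mathrm{St},\mathrm{St})=(\mathrm{St}\star\mathrm{St},1)\subseteq(\mathrm{St},1)=0$, which is false.

The operator $U$ acts on $\mathrm{St}$ by a scalar, which is holomorphic in $x$ and vanishes at $0$. The Euler field lies in $H'$, so this scalar is one of the eigenvalues (\ref{eq:eig}). As $m/2$ is not an integer, it is $u_0$. The $u_0$-eigenspace has only one invariant line, which gives transitivity.
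\end{proof}

Let $\mathrm{pt}$ be an ordinary point of $\cC$. We use the same symbol for its structure sheaf. For the basic facts about $D^b(\cC)$ we refer to \cite{GL}.

\begin{Lemma}\label{lem:collection}
The category $\cA\cong D^b(\cC)$ has a full exceptional collection
$$(\mathcal L,\ \mathcal L(\mathrm{pt}),\ \mathcal T_1,\dots,\mathcal T_m),$$
where $\mathcal L$ is a line bundle and the $\mathcal T_j$ are mutually orthogonal torsion sheaves, such that $Z(\mathcal L)=\pm\ell$ and $Z(\mathrm{pt})=\pm\delta$ in $F_0^{-1}/F_0^1$.
\end{Lemma}

\begin{proof}
Let $\bar\ell,\bar\delta\in K(\cC)$ be the components in $K(\cA)$ of the integral classes $\ell$ and $\delta$. By Lemma \ref{lem:coord}, the radical of the symmetrized Euler form on $K_\cA=\cS\oplus\mathrm{St}$ is $\bC\bar\delta$. By Serre duality it contains $[\mathrm{pt}]$. Since $\chi(\bar\ell,\bar\delta)=1$ and $\chi(-,\mathrm{pt})$ is the rank, we get $\bar\delta=\pm[\mathrm{pt}]$ and $\operatorname{rk}\bar\ell=\pm1$.

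Let $p_j$ be the orbifold points, and let $S_j=\cO(p_j)/\cO$. Write $\pm\bar\ell=[\cO]+b[\mathrm{pt}]+\sum b_j[S_j]$. Then
$$1=\chi(\bar\ell,\bar\ell)=1+\sum_j(b_j^2-b_j),$$
so every $b_j$ is $0$ or $1$. Hence $\pm\bar\ell$ is the class of a line bundle $\mathcal L$. We take $\mathcal T_j=\mathcal L/\mathcal L(-p_j)$. The result is the standard full exceptional collection of $\cC$, tensored with $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Let $\vartheta=\frac{\pi}{4(n-1)}$. For small $x$, the function $\re(e^{-\ii\vartheta}u)$ separates the eigenvalues of $U$. It lists first those near $u^{(j)}$ with $j\in I_+$, then $u_+$, $u_-$, $u_0$, and last those near $u^{(j)}$ with $j\in I_-$. Consider the Stokes basis at $(\tau,\vartheta)$.

\underline{The simple eigenvalues.} The span of an initial segment of the first $|I_+|$ vectors is a space $F^\lambda_\vartheta(\tau)$. By Observation \ref{obs:filt} and (\ref{eq:line}), it is spanned by the corresponding sections $Z(\cO(j))$. Mutating the line bundles, we find a full exceptional collection of $\cB_+$ with the same flag. By (\ref{eq:semi}), a flag determines the basis up to signs. So these Stokes vectors are, up to sign, the images of that collection under $Z$.

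In the same way, using final segments and the ray $\vartheta-\pi$, the last $|I_-|$ vectors come from a full exceptional collection of $\cB_-$. The remaining vectors then span $K_\cA$. The ray $\arg z=0$ lies in our sector, so Theorem \ref{thm:flag} and Lemma \ref{lem:collection} identify the vectors for $u_+$ and $u_-$ with $\pm Z(\mathcal L)$ and $\pm Z(\mathcal L(\mathrm{pt}))$.

Let $\Lambda_0$ be the lattice spanned by all the vectors identified so far. They are $S_m$-invariant, and $\ell\in\Lambda_0$.

\underline{The multiple eigenvalue.} Let $y_1',\dots,y_m'$ be the Stokes vectors for $u_0$, with signs chosen so that $S_m$ permutes them. By (\ref{eq:semi}), they and the $Z(\mathcal T_j)$ are two orthonormal bases of the same space $\mathcal U$. It remains to show that they span the same lattice.

Let $\pi$ be the projection to $\mathcal U$ along $\Lambda_0$. Let $\epsilon_j$ be the flat section attached to the class with Chern character $\ve_j$. The $\epsilon_j$ are orthonormal, they lie in $K_\cA$, and they have rank zero on $\cC$ because they are orthogonal to $\delta$. So $\epsilon_j-\pi\epsilon_j$ is a multiple of $Z(\mathrm{pt})$, and the $\pi\epsilon_j$ form a third orthonormal basis of $\mathcal U$. Put
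$$D_m=\Big\{\sum b_j\,\pi\epsilon_j:\ b_j\in\bZ,\ \sum b_j\text{ even}\Big\}.$$
As $m$ is odd, $D_m^*/D_m\cong\bZ/4\bZ$. Hence $\bigoplus\bZ\pi\epsilon_j$ is the only unimodular integral lattice containing $D_m$.

By Observation \ref{obs:coh}, $D_m$ is spanned by the vectors $\pi(\sigma\ell-\ell)$, where $\sigma$ runs over the group generated by the $\sigma_j$. The sections $\sigma\ell$ lie in $Z(K(X))$. Therefore $\bigoplus\bZ Z(\mathcal T_j)=\bigoplus\bZ\pi\epsilon_j$.

The vectors $\sum y_j'$ and $\sum\pi\epsilon_j$ are both $S_m$-invariant of square $m$, so they agree up to sign. Averaging over $S_m$, we get $[y,y_j')=\pm[y,\pi\epsilon_j)\in\bZ$ for $y\in\Lambda_0$, and similarly $[y_j',y)\in\bZ$. So the Stokes basis has an integral Gram matrix, and mutations preserve the lattice $\Lambda$ that it spans.

The semisimple locus in $B$ is the complement of a proper analytic subset, hence connected. So $\Lambda$ is the same at all semisimple points. An automorphism $\sigma$ carries the Stokes basis at $\tau$ to the one at $\sigma\tau$, so $\sigma\ell\in\Lambda$. Thus $\bigoplus\bZ y_j'=\pi(\Lambda)$ contains $D_m$, and it too equals $\bigoplus\bZ\pi\epsilon_j$.

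The $y_j'$ therefore agree with the $Z(\mathcal T_j)$ up to order and signs. All signs can be absorbed by shifting the objects, so the Stokes basis is the image of a full exceptional collection.
\end{proof}

\appendix
\section{}

The following lemma was used in Observation \ref{obs:filt} and in the proof of Theorem \ref{thm:flag}. It is a form of the well-known roughness of exponential dichotomies \cite{Cop}. We include a proof, since we need the estimate.

\begin{Lemma}\label{lem:dich}
Let $M=M_+\oplus M_-$ be an endomorphism of a finite-dimensional space $V_+\oplus V_-$. Assume that the eigenvalues of $M_+$ have real part greater than $\lambda$, and those of $M_-$ have real part less than $\lambda$. Then there are constants $\delta,K>0$ with the following property.

Let $A(z)$ be continuous on $(0,z_0]$, with $\|A-M\|\leq\delta$. There is a function $\Phi_A(z)\in\operatorname{Hom}(V_+,V_-)$ whose graph is preserved by the equation $z^2y'=Ay$, and a solution is $O(e^{-\lambda/z})$ if and only if it lies in this graph. If $A$ is block diagonal, then $\Phi_A=0$. For two such functions $A$ and $\tilde A$,
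$$\|\Phi_A(z)-\Phi_{\tilde A}(z)\|\leq K\sup_{(0,z]}\|A-\tilde A\|.$$
\end{Lemma}

\begin{proof}
Multiplying by $e^{\lambda/z}$, we may assume that $\lambda=0$. With $s=1/z$, the equation is $dy/ds=-Ay$. Write $A=M+B$, and put
$$\mathcal D\Phi=M_-\Phi-\Phi M_+,\qquad Q(\Phi)=B_{-+}+B_{--}\Phi-\Phi B_{++}-\Phi B_{+-}\Phi .$$
The graph of $\Phi$ is preserved if $d\Phi/ds=-\mathcal D\Phi-Q(\Phi)$. The eigenvalues of $\mathcal D$ have negative real part. So for small $\delta$, the map
$$\Phi\longmapsto\int_s^\infty e^{(s'-s)\mathcal D}\,Q(\Phi)(s')\,ds'$$
is a contraction of the unit ball in the supremum norm. Its fixed point $\Phi_A$ solves the equation. It is Lipschitz in $B$, it depends at $s$ only on $B|_{[s,\infty)}$, and it vanishes if $B_{-+}=0$.

On the graph we have $dy_+/ds=-(M_++O(\delta))y_+$, so these solutions decay exponentially. For any solution, $v=y_--\Phi_Ay_+$ satisfies $dv/ds=-(M_-+O(\delta))v$. So $v$ grows exponentially unless it is zero.
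\end{proof}

\begin{thebibliography}{HKLSo}

\bibitem[ABPZ]{ABPZ} H.~Arg\"uz, P.~Bousseau, R.~Pandharipande, D.~Zvonkine, \emph{Gromov--Witten theory of complete intersections via nodal invariants}, J. Topol. 16 (2023).

\bibitem[Bea]{Bea} A.~Beauville, \emph{Quantum cohomology of complete intersections}, Mat. Fiz. Anal. Geom. 2 (1995).

\bibitem[BO]{BO} A.~Bondal, D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol.~II.

\bibitem[CL]{CL} H.-L.~Chang, J.~Li, \emph{Gromov--Witten invariants of stable maps with fields}, Int. Math. Res. Not. (2012).

\bibitem[Cop]{Cop} W.~A.~Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[CDG]{CDG} G.~Cotti, B.~Dubrovin, D.~Guzzetti, \emph{Helix structures in quantum cohomology of Fano varieties}, Lecture Notes in Math., Springer, 2024.

\bibitem[Dub]{Dub} B.~Dubrovin, \emph{Geometry and analytic theory of Frobenius manifolds}, Doc. Math., Extra Vol. ICM 1998, II, 315--326.

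\bibitem[FZ]{FZ} B.~Fang, P.~Zhou, \emph{Gamma II for toric varieties from integrals on T-dual branes and homological mirror symmetry}, arXiv:1903.05300.

\bibitem[GGI]{GGI} S.~Galkin, V.~Golyshev, H.~Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016), 2005--2077.

\bibitem[GL]{GL} W.~Geigle, H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem[Giv]{Giv} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996).

\bibitem[Gub]{Gub} D.~Gubarevich, \emph{Towards genus 0 Gromov--Witten theory of complete intersection of two quadrics via degeneration}, arXiv:2512.18875.

\bibitem[HM]{HM} C.~Hertling, Yu.~Manin, \emph{Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, in Frobenius manifolds, Vieweg, 2004.

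\bibitem[HMT]{HMT} C.~Hertling, Yu.~Manin, C.~Teleman, \emph{An update on semisimple quantum cohomology and $F$-manifolds}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[HR]{HR} K.~Hori, M.~Romo, \emph{Exact results in two-dimensional $(2,2)$ supersymmetric gauge theories with boundary}, arXiv:1308.2438.

\bibitem[HKLSo]{HKLSo} J.~Hu, H.-Z.~Ke, C.~Li, J.~Song, \emph{Gamma conjectures for Milnor hypersurfaces}, arXiv:2610.31150.

\bibitem[HKLSu]{HKLSu} J.~Hu, H.-Z.~Ke, C.~Li, Z.~Su, \emph{Gamma conjecture II via global Gamma-I}, arXiv:2606.07418.

\bibitem[Hu]{Hu} X.~Hu, \emph{Big quantum cohomology of even dimensional intersections of two quadrics}, arXiv:2109.11469.

\bibitem[HK]{HK} X.~Hu, H.-Z.~Ke, \emph{Gamma conjecture II for quadrics}, Math. Ann. 387 (2023).

\bibitem[Iri]{Iri} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).

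\bibitem[KKP]{KKP} B.~Kim, A.~Kresch, T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).

\bibitem[Luk]{Luke} Y.~L.~Luke, \emph{The special functions and their approximations}, Vol.~I, Academic Press, 1969.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).

\bibitem[Rap]{Rap} M.~Rapoport, \emph{Compl\'ement \`a l'article de P.~Deligne ``La conjecture de Weil pour les surfaces K3''}, Invent. Math. 15 (1972).

\bibitem[Rei]{Reid} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem[SS]{SS} F.~Sanda, Y.~Shamoto, \emph{An analogue of Dubrovin's conjecture}, Ann. Inst. Fourier 70 (2020).

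\bibitem[Was]{Was} W.~Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\bibitem[Wit]{Wit} E.~Witten, \emph{Phases of $N=2$ theories in two dimensions}, Nuclear Phys. B 403 (1993).

\end{thebibliography}

\end{document}
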